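\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\begin{document}

\begin{center}
{\large\bf Leptogenesis from the $R$-charge of a Right-handed Sneutrino}

\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that leptogenesis from a right-handed sneutrino condensate needs
neither CP violation in the Yukawa couplings nor the absence of washout.
The condensate acquires an anomaly-free $R$-charge from its $B$-term, and
strong washout by a lighter right-handed neutrino converts 6--16\% of this
charge into $B-L$. The asymmetry can exceed by a large factor the maximum
allowed for CP-violating decays with hierarchical masses, which require a
temperature above $2\times10^6$~GeV. We obtain the observed baryon number
at a reheating temperature of $5\times10^5$~GeV with a purely perturbative
decay, and at $4\times10^4$~GeV if parametric resonance is inefficient.
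We also show that the $SO(10)$ breaking scale does not limit the abundance
of the condensate.
\end{abstract}

Leptogenesis \cite{FY} relates the baryon asymmetry of the universe to
the neutrino masses, since the electroweak anomaly turns a primordial
$B-L$ into baryon number \cite{KRS}. In supersymmetric models it is
constrained by the gravitino problem, which for an unstable gravitino of
TeV mass can limit the reheating temperature $T_{RH}$ to
$10^5$--$10^6$~GeV \cite{gravitino}. Murayama and Yanagida \cite{MY}
found a mechanism which needs no thermal production. A right-handed
sneutrino whose mass $M$ is below the inflationary expansion rate
$H_{\it inf}$ is displaced from the origin, oscillates, and leaves a
lepton number $\epsilon$ per quantum when it decays. For hierarchical
right-handed neutrinos, however, the CP-asymmetry of the lightest one is
bounded by \cite{HMY,DI}
\begin{equation}
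|\epsilon|\le\epsilon_{\rm max}=\frac{3Mm_3}{8\pi v_u^2}
=2\times10^{-4}\,\frac{M}{10^{12}~{\rm GeV}},
\label{DI}
\end{equation}
where $m_3=0.05$~eV and $v_u=174$~GeV. Even a sneutrino which dominates
the universe must then reheat it above about $2\times10^6$~GeV
\cite{HMY}. In $SO(10)$ the amplitude has been taken to be at most the
breaking scale $v$ \cite{MY,HMY,AD,ST}, and the bound becomes
$T_{RH}\gtrsim10^{10}$~GeV. Furthermore, no right-handed neutrino may be
in equilibrium after the decay, or the asymmetry is washed out.

The phase of the condensate offers another source of CP violation, in the
manner of Affleck and Dine \cite{AffleckDine}. Allahverdi and Drees
\cite{AD} showed that the soft $B$-term produces an excess of sneutrinos
over anti-sneutrinos. The bosonic and fermionic decay modes carry opposite
lepton numbers and have equal widths, so that only a thermal correction
$\Delta_{BF}$ survives. It is sizable for $T$ near $M$, but falls as
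$0.18\,T^2/M^2$ for $T<M/15$. Senami and Takayama \cite{ST} obtained a
transfer of order unity by adding a non-renormalizable $N^4$ term and
letting the $\tilde LH_u$ direction condense, with an efficiency
determined numerically. Low-scale soft leptogenesis from the condensate
has also been considered \cite{AD2}. The last two scenarios can operate
below $10^6$~GeV. In all of them the lepton number is fixed when the
condensate decays, and washout has to be avoided afterwards.

In this letter we show that the washout can itself generate the asymmetry.
The sneutrino excess is a conserved $R$-charge, and it passes to the
plasma in full even though the decay gives no lepton number. A lighter
right-handed neutrino then drives $B-L$ to a fraction $c$ of this charge.
We calculate $c$ for arbitrary flavor composition and washout strength.
It contains no loop factor and no power of $T/M$, and in strong washout it
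does not depend on how the condensate decayed. Only the renormalizable
seesaw superpotential and the soft terms are used, and all couplings may
be real.

Two known facts enter the argument. One is the anomaly-free $R$-symmetry
of the supersymmetric plasma at high temperature \cite{IQ,FGNR}. The other
is the ``wash-in'' of $B-L$ by right-handed neutrinos in the presence of
another conserved charge \cite{washin}.\footnote{Charges stored in a
rotating axion or flat direction are converted in a related way in
Refs.~\cite{axio}. The $R$-charge in thermal soft leptogenesis is studied
in Ref.~\cite{Rgenesis}.} They were combined by Gunji, Ishiwata and
Yoshida \cite{GIY} in a sneutrino inflation model. There the $R$-charge
produced in the decay was found to be negligible, and the asymmetry came
from a surviving part of $\epsilon$. To our knowledge the charge of the
condensate has not been used as the source before.

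We also reconsider the embedding in $SO(10)$. The $D$-term cancels for any
amplitude, and a sneutrino starting at $N_i\gg v$ has the abundance of a
free field starting at about $\sqrt{N_iv}$.

Consider the supersymmetric standard model with the additional terms
\begin{equation}
W=\frac12MN^2+h_\alpha NL_\alpha H_u
+\frac12M'N'^2+h'_\alpha N'L_\alpha H_u ,\qquad M'\ll M<H_{\it inf}.
\label{W}
\end{equation}
The third right-handed neutrino is taken to be too heavy to play a role.
The widths are $\Gamma=h^2M/4\pi$ and $\Gamma'=h'^2M'/4\pi$, where
$h^2=\sum_\alpha|h_\alpha|^2$ and similarly for $h'$. At the end of
inflation we take $\tilde N=N_0e^{-i\theta}$, with all the other scalar
fields at the origin. As in Refs.~\cite{MY,HMY} we neglect a
Hubble-induced mass for $\tilde N$, and as in Refs.~\cite{HMY,AD} we treat
$N_0$ as a free parameter below $M_P=2.4\times10^{18}$~GeV. The inflaton
oscillates in a quadratic potential and decays late, so that $H=2/3t$
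throughout.

Assign the following $R$-charges $r_i$ to the left-handed superfields,
\begin{equation}
r_Q=\tfrac89,\qquad r_u=r_d=\tfrac19,\qquad r_L=0,\qquad
r_e=r_{H_u}=r_{H_d}=r_N=r_{N'}=1 .
\label{charges}
\end{equation}
Every term of the superpotential has charge two, including the Majorana
masses. The $SU(3)$ anomaly is proportional to
$6(-\frac19)+6(-\frac89)+6=0$, and the $SU(2)$ anomaly to
$9(-\frac19)+3(-1)+4=0$. Thus neither sphalerons nor right-handed
neutrinos can change the $R$-charge. It is violated by the soft terms and
by the hypercharge anomaly, whose effects in the plasma we estimate below.

The condensate is charged by the $B$-term in
$V=M^2|\tilde N|^2+\frac12(BM\tilde N^2+c.c.)$, where $B$ can be chosen
real. This step follows Ref.~\cite{AD}. The real and imaginary parts have
frequencies $M\pm B/2$, and for $B,\Gamma\ll M$ the solution is
\begin{equation}
\tilde N=\frac{N_0\,e^{-\Gamma t/2}}{Mt}
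\left[\cos\theta\,\sin\Big(M+\frac B2\Big)t
-i\sin\theta\,\sin\Big(M-\frac B2\Big)t\right].
\end{equation}
For $Mt\gg1$ the number density is $N_0^2e^{-\Gamma t}/Mt^2$, and the
charge density $i(\tilde N^*\dot{\tilde N}-c.c.)$ is
$\sin2\theta\,\sin Bt$ times this. Each decay hands its charge to the
plasma. Integrating over the decay time, the plasma receives
\begin{equation}
n_R=\eta\,\frac{N_0^2}{Mt^2},\qquad
\eta=\sin2\theta\int_0^\infty\! dt\,\Gamma e^{-\Gamma t}\sin Bt
=\sin2\theta\,\frac{\Gamma B}{\Gamma^2+B^2}.
\label{eta}
\end{equation}
Any other source of rotation, such as the $N^4$ term of Ref.~\cite{ST},
would only change $\eta$. The decay also supplies the heat. Since
$a\propto t^{2/3}$, the radiation density for $\Gamma t\gg1$ is
\begin{equation}
\rho_{\rm rad}=\frac{N_0^2}{t^2}\int_0^\infty\! dt'\,\Gamma e^{-\Gamma t'}
\Big(\frac{t'}{t}\Big)^{2/3}
=0.903\,\frac{N_0^2}{t^2}\,(\Gamma t)^{-2/3}.
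\end{equation}
With $g_*=228.75$ this gives
\begin{equation}
T=T_d\,(\Gamma t)^{-2/3},\qquad T_d=0.33\sqrt{\Gamma N_0}.
\label{Td}
\end{equation}
For the parameters used below $T_d\gg T_{RH}$, and the radiation from the
inflaton is negligible until $B-L$ has frozen. We take $T_d\ll M$ and
$M'\le T_d/2$, so that the plasma passes through $T\sim M'$ after it has
received the charge.

We now determine how the charge is shared in the plasma. We use the usual
linear response of massless particles and measure densities in units of
$T^2/6$. Let $\mu$ be the chemical potential of the gauginos. If the
fermion of a superfield with $d_i$ gauge components has chemical potential
$\mu_i$, its scalar has $\mu_i+\mu$ \cite{FGNR}. In terms of
$x_i=\mu_i+\frac23\mu$, the number density of the superfield is $3d_ix_i$.
Using $\sum d_i=49$ and adding the twelve gauginos, we have
\begin{equation}
n_R=\sum_id_i\big[(r_i-1)\mu_i+2r_i(\mu_i+\mu)\big]+12\mu
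=\sum_id_i(3r_i-1)x_i+\frac{134}{3}\mu .
\label{nR}
\end{equation}
We have left out $\tilde N'$, which holds at most $2\mu$, or about 3\% of
the total, and returns it as it disappears. Equilibrium of a Yukawa
coupling among the fields $a,b,c$, and of the strong and weak sphalerons,
requires respectively
\begin{equation}
x_a+x_b+x_c=\mu,\qquad\sum_{\rm triplets}x_i=2\mu,\qquad
\sum_{\rm doublets}x_i=\frac{16}{3}\mu .
\label{equil}
\end{equation}
At the temperatures of interest, $10^8$--$10^{10}$~GeV with the expansion
driven by the inflaton, we take the Yukawa couplings of the second and
third generations to be in equilibrium. Those of the first generation, and
its mixing, are neglected.

The remaining conditions follow from counting reactions. Let $3\omega$ be
the net number of weak sphaleron transitions, and write
$\Delta_\alpha=B/3-L_\alpha$ and $\Delta=\sum_\alpha\Delta_\alpha$. The
singlet quarks of the first generation are made only by strong sphalerons,
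and the singlet electron is not made at all. A reaction through $h_\alpha$
or $h'_\alpha$ adds one $L_\alpha$ and one $H_u$, and so lowers
$\Delta_\alpha$ by one. Therefore
\begin{align}
&2x_{Q_j}-x_{u_j}-x_{d_j}=\omega,\qquad
2x_{L_\alpha}-x_{e_\alpha}=\omega-\tfrac13\Delta_\alpha,\qquad
x_{u_1}=x_{d_1},\qquad x_{e_1}=0,\nonumber\\
&2x_{H_u}=3\sum_j(x_{u_j}-x_{u_1})+\omega-\tfrac13\Delta,\qquad
2x_{H_d}=3\sum_j(x_{d_j}-x_{d_1})+\sum_\alpha x_{e_\alpha}+\omega .
\label{count}
\end{align}
These relations include hypercharge neutrality. They hold whatever the
dynamics of the decay, because a resonant or thermal decay proceeds
through the same coupling $h_\alpha$.

Put $p=x_{H_u}$, $q=x_{H_d}$ and $D=\Delta_\mu+\Delta_\tau$. The Yukawa
and strong sphaleron conditions and the first line of Eq.~(\ref{count})
give
\begin{align}
&x_{Q_{2,3}}=\tfrac14(\omega+2\mu-p-q),\qquad
x_{u_1}=x_{Q_1}-\tfrac12\omega=\tfrac14(2p+2q-2\mu-\omega),\nonumber\\
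&x_{L_{\mu,\tau}}=\tfrac13(\omega+\mu-q)-\tfrac19\Delta_{\mu,\tau},\qquad
x_{L_e}=\tfrac12\omega-\tfrac16\Delta_e .
\end{align}
The two Higgs relations and the weak sphaleron condition then become
\begin{align}
19p+3q-2\omega&=12\mu-\tfrac23D-\tfrac23\Delta_e,\nonumber\\
9p+65q-2\omega&=44\mu+\tfrac23D,\\
12p+4q+41\omega&=38\mu+\tfrac43D+2\Delta_e,\nonumber
\end{align}
and Eq.~(\ref{nR}) reduces to
$n_R=\frac{166}{3}\mu+2(p+q)+\frac23\Delta$. The solution is
\begin{align}
p&=0.6072\,\mu-0.0333\,D-0.0300\,\Delta_e,\nonumber\\
q&=0.6141\,\mu+0.0161\,D+0.0059\,\Delta_e,\nonumber\\
\omega&=0.6892\,\mu+0.0407\,D+0.0570\,\Delta_e,\\
n_R&=57.78\,\mu+0.6322\,D+0.6184\,\Delta_e .\nonumber
\end{align}
The reactions of $N'$ are driven by the sum of the chemical potentials of
the lepton and the Higgs boson, $\nu_\alpha=x_{L_\alpha}+p-\frac13\mu$.
Eliminating $\mu$, we find in the basis $(e,\mu,\tau)$
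\begin{equation}
\vec\nu=\vec\beta\,n_R-A\vec\Delta,\qquad
\vec\beta=\begin{pmatrix}0.01070\\0.01094\\0.01094\end{pmatrix},\qquad
A=\begin{pmatrix}0.1748&0.0198&0.0198\\0.0198&0.1432&0.0321\\
0.0198&0.0321&0.1432\end{pmatrix}.
\label{nu}
\end{equation}
The matrix $A$ is symmetric and positive definite. The essential point is
that $\vec\beta\neq0$: a plasma with $R$-charge and no $B-L$ is out of
equilibrium with respect to $N'$.

The decays of the four states of the $N'$ multiplet into flavor $\alpha$
occur in equilibrium at the rate
$\gamma_\alpha=(2/\pi^2)\Gamma'_\alpha T^3z^2K_1(z)$ per volume, where
$z=M'/T$ and $\Gamma'_\alpha=|h'_\alpha|^2M'/4\pi$. The fermions account
for half of this, and change $L_\alpha$ at the net rate
$-\gamma_\alpha\nu_\alpha/2T$. If $\tilde N'$ has chemical potential
$\mu'$, its bosonic and fermionic modes add
\begin{equation}
\frac{\gamma_\alpha}{4T}\big[(\mu'-\nu_\alpha-\mu)
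-(\mu'+\nu_\alpha-\mu)\big]=-\frac{\gamma_\alpha\nu_\alpha}{2T},
\end{equation}
independently of $\mu'$. From here on let $\vec\Delta$ and $n_R$ denote
the charges per comoving volume. The Boltzmann equation is
$\dot\Delta_\alpha=(6\gamma_\alpha/T^3)(\vec\beta n_R-A\vec\Delta)_\alpha$.
All three rates have the same time dependence, so it integrates to
\begin{equation}
\vec\Delta=e^{-{\cal W}A}\vec\Delta_0
+\big(1-e^{-{\cal W}A}\big)A^{-1}\vec\beta\,n_R,\qquad
{\cal W}={\rm diag}(w_\alpha),\quad
w_\alpha=\int\frac{6\gamma_\alpha}{T^3}\,dt .
\label{main}
\end{equation}

Equation~(\ref{main}) is our main result. Any lepton asymmetry left
directly by the decay, whether from $\epsilon$, from $\Delta_{BF}$ or from
an $\tilde LH_u$ condensate, enters through $\vec\Delta_0$ and is damped
exponentially by the washout. The second term grows with the washout and
saturates. We set $\vec\Delta_0=0$ and define $B-L=c\,n_R$. In strong
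washout Eq.~(\ref{nu}) gives
\begin{enumerate}
\item $c=0.061$ if $N'$ couples only to $e$, and $c=0.076$ if only to
$\mu$ or only to $\tau$,
\item $c=0.125$ if it couples to $\mu$ and $\tau$,
\item $c=0.162$ if it couples to all three flavors.\footnote{This depends
only mildly on which Yukawa couplings are in equilibrium. If all of them
are, Eq.~(\ref{equil}), $\vec\nu=0$ and hypercharge neutrality give
$x_i=(47,10,-38,-9,18,42,90)\,\mu/99$ for $(Q,u,d,L,e,H_u,H_d)$. Then
$n_R=2230\mu/33$, $B-L=474\mu/33$ and $c=0.213$.}
\end{enumerate}

No choice of flavors can make $c$ small by a cancellation. With
$w=\sum_\alpha w_\alpha$, we have in every case
\begin{equation}
0.059\,\frac{w}{w+18}\ \le\ c\ \le\ 0.17 .
\label{cbound}
\end{equation}
To prove this, set $n_R=1$, $X=A^{1/2}{\cal W}A^{1/2}$ and
$\vec y=A^{-1/2}\vec\beta$. Then
$\vec\beta\cdot\vec\Delta=\vec y\cdot(1-e^{-X})\vec y$, which is at most
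$\vec\beta\cdot A^{-1}\vec\beta=1.77\times10^{-3}$ at all times. If
$\Delta_e=0$, this implies $D<0.17$ and hence $\nu_e>0$, so $\Delta_e$
never becomes negative. It follows that
$\vec\beta\cdot\vec\Delta/\beta_\mu\le c\le
\vec\beta\cdot\vec\Delta/\beta_e$, which gives the upper bound. For the
lower bound we use $1-e^{-X}\ge1-(1+X)^{-1}$. The right-hand side can only
decrease if we keep a single $w_\alpha$ in ${\cal W}$. Then $X$ has rank
one, and
\begin{equation}
c\ge\frac{\beta_\alpha^2}{\beta_\mu}\,
\frac{w_\alpha}{1+A_{\alpha\alpha}w_\alpha}
\ge\frac{0.0104\,w_\alpha}{1+0.175\,w_\alpha}.
\end{equation}
Choosing the flavor with $w_\alpha\ge w/3$ completes the proof.

It remains to evaluate $w$. By Eq.~(\ref{Td}), $H=H'z^{-3/2}$ with
$H'=\frac23\Gamma(M'/T_d)^{3/2}$, so that
$w=(12\Gamma'/\pi^2H')\int z^{5/2}K_1(z)\,dz$. The full integral is 2.90,
and the range $z<1$ contributes less than 0.4 because $zK_1\le1$. We keep
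only $z>1$, where the charge in the plasma is already within 10\% of
Eq.~(\ref{eta}), and use the value 2.5. With $\tilde m'=h'^2v_u^2/M'$,
\begin{equation}
w\simeq66\,\Big(\frac{\tilde m'}{0.05~{\rm eV}}\Big)
\Big(\frac{N_0}{10^{18}~{\rm GeV}}\Big)\Big(\frac{M'}{T_d}\Big)^{1/2}.
\label{w}
\end{equation}
The neutrino data do not allow $\tilde m'$ to be small. The light mass
matrix is a sum of three matrices of rank one, so its middle singular
value is at most $\tilde m+\tilde m'$, where $\tilde m=h^2v_u^2/M$. In our
examples $\tilde m\lesssim10^{-5}$~eV, and therefore
$\tilde m'\gtrsim8.6\times10^{-3}$~eV. This familiar obstacle to the
original scenario \cite{HMY,GIY} now guarantees the conversion. As there,
the lightest neutrino is nearly massless, with mass at most $\tilde m$.

After $N'$ has disappeared $B-L$ is conserved, and the later erasure of
the $R$-charge does not affect it. The inflaton, with density
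$\rho=4M_P^2/3t^2$, finally produces the entropy $s=4\rho/3T_{RH}$. Taking
$B=0.35\,(B-L)$ for the sphaleron conversion, we obtain
\begin{equation}
Y_B=0.35\;c\,\eta\;\frac{9}{16}\,\frac{T_{RH}}{M}
\Big(\frac{N_0}{M_P}\Big)^2 .
\label{YB}
\end{equation}
This is the yield of Ref.~\cite{MY} with $\epsilon$ replaced by $c\eta$.
For $M=10^{12}$~GeV, $c=0.12$ and $\theta=\pi/4$, it exceeds the maximum
(\ref{DI}) whenever $\Gamma$ is within a factor of 600 of $B$, on either
side.

Table~\ref{tab} lists three examples, with $\tilde m'=0.05$~eV shared
equally between $\mu$ and $\tau$, so that $c=0.125\,(1-e^{-0.088w})$.
Point III is for $SO(10)$ and is explained later. At the amplitude of
points I and II, the CP-violating decay would need
$T_{RH}\ge1.3\times10^7$~GeV. Both points also lie below the bound
$2\times10^6$~GeV, which holds for that mechanism at any amplitude. By
Eq.~(\ref{cbound}), another flavor composition raises their $T_{RH}$ by
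less than a factor of three. At point II the thermal correction of
Ref.~\cite{AD} is $|\Delta_{BF}|\simeq2\times10^{-5}$, to be compared with
$c=0.12$.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|ccc}
 & I & II & III\\ \hline
$M$ (GeV) & $1.2\times10^{13}$ & $10^{12}$ & $5\times10^{10}$\\
$\Gamma$ (GeV) & $10^2$ & $10^3$ & $10^2$\\
$B$ (GeV) & $10^2$ & $10^3$ & $10^3$\\
$N_0$ (GeV) & $10^{18}$ & $10^{18}$ & $1.3\times10^{17}$\\
$M'$ (GeV) & $1.5\times10^9$ & $5\times10^9$ & $6\times10^8$\\ \hline
$h$ & $1.0\times10^{-5}$ & $1.1\times10^{-4}$ & $1.6\times10^{-4}$\\
$T_d$ (GeV) & $3.3\times10^9$ & $1.0\times10^{10}$ & $1.2\times10^9$\\
$\eta$ & 0.5 & 0.5 & 0.1\\
$w$ & 44 & 45 & 6\\
$c$ & 0.12 & 0.12 & 0.05\\
$c\eta/\epsilon_{\rm max}$ & 25 & 300 & 500\\
$T_{RH}$ (GeV) & $5\times10^5$ & $4\times10^4$ & $1.5\times10^6$
\end{tabular}
\end{center}
\caption{Parameters giving $Y_B=8.7\times10^{-11}$ for $\theta=\pi/4$.
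We neglect corrections of the order of the sneutrino energy fraction
$3N_0^2/4M_P^2\le0.13$, as well as thermal corrections to the rates and
susceptibilities.}
\label{tab}
\end{table}

Let us check the approximations at these points. Before the inflaton
decays, $n_R/s=0.83\,\eta T_d/M$, which corresponds to
$\mu/T\lesssim0.04$. This is well below the thermal masses of the scalars,
about $0.4\,T$, so linear response applies and no scalar condenses.
Gaugino masses $m$ violate $R$ at a rate of order $m^2/T$ \cite{IQ,FGNR}.
For $m\le3$~TeV this is below a tenth of $H$ at $z=5$, where the
conversion ends. A $B$-term of the same size for $\tilde N'$ makes its
charge precess at frequency $B$ while it relaxes at the rate $\Gamma'$.
The fraction of $R$ lost in this way is about
$(w\mu/2n_R)\,B^2/(\Gamma'^2+B^2)$, which is 4--6\%.\footnote{The
hypercharge anomaly acts only through the growth of helical fields
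\cite{JS}. Here $\sum d_iY_i^2\mu_i\simeq-6\mu$, so their energy grows at
most at the rate $(6\alpha_Y\mu/\pi)^2/2\sigma$, with
$\alpha_Y\simeq1/70$ and conductivity $\sigma\sim50T$. At point II, the
worst case, we estimate $0.6\sqrt z$ $e$-folds, and about seven by the
time the gaugino masses erase $R$. About twenty would be needed to absorb
the charge, starting from thermal fluctuations.}

The hot plasma does not bring back the gravitino problem. The number of
gravitinos produced per expansion time in a comoving volume scales as
$T^6a^3/H\propto(\rho_{\rm rad}/\rho)^{3/2}$. At the sneutrino decay this
is at most a few percent of its value at the final reheating. The
isocurvature fluctuation at points I and II is
$\delta Y_B/Y_B\simeq H_{\it inf}/\sqrt2\pi N_0$. It is about $10^{-5}$
for $H_{\it inf}=5\times10^{13}$~GeV, below the limit of about
$5\times10^{-5}$ \cite{Planck}.

Equations~(\ref{eta}) and (\ref{Td}) assume that the condensate survives
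until $t\sim1/\Gamma$. At point I we have $hN_0<M$, so there is no broad
resonance. The exponent of the Bose enhancement, of order
$h^2N_0^2/M^3t$, is small after the first oscillation, and the decay is
perturbative. At points II and III we have $hN_0>M$, as in
Refs.~\cite{MY,HMY}, and we can offer only an estimate. The resonance
should stop once the thermal masses exceed the momenta
$\max(M,\sqrt{hM|\tilde N|})$ of the produced quanta, or once their
scattering rate $\alpha T$ exceeds $h|\tilde N|$ (see also
Refs.~\cite{AD,MN}). Heating the plasma this far takes a fraction of order
$10^2h^2/\alpha^2\sim10^{-3}$ of the energy of the condensate. This
estimate does not exclude a growth along the $\tilde LH_u$ direction
\cite{ST}, and a simulation would be needed to settle the matter. Points
II and III are conditional on it, while point I and Eq.~(\ref{main}) are
not.

We turn to $SO(10)$. Following Ref.~\cite{MY}, we keep the $SU(5)$ singlet
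components $\phi$ and $\bar\phi$ of the Higgs multiplets and take
\begin{equation}
W=k\chi(\phi\bar\phi-v^2)+f\phi N^2,\qquad M=2fv .
\end{equation}
The $R$-symmetry extends to this sector, with charge two for $\chi$ and
zero for $\phi$ and $\bar\phi$. It was shown in Ref.~\cite{MY} that a
shift of the Higgs fields absorbs the $D$-term for $|\tilde N|<v$. In fact
no expansion in $\tilde N/v$ is needed. The $D$-term is proportional to
$|\tilde N|^2-2|\phi|^2+2|\bar\phi|^2$.\footnote{The relative sign is
fixed by the gauge invariance of $\phi N^2$, and is opposite to the one
used in Ref.~\cite{MY}. With this sign the quartic term of the potential
does not cancel.} Both it and $F_\chi$ vanish exactly on the curve
\begin{equation}
\phi=ve^{y},\qquad\bar\phi=ve^{-y},\qquad|\tilde N|^2=4v^2\sinh2y ,
\end{equation}
which extends to any amplitude. The transverse modes have masses at least
of order $gv$ or $kv$. They follow adiabatically if these masses are much
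larger than $MN_i^2/v^2$, where $N_i$ is the initial amplitude.

On this curve $|F_N|^2=M^2e^{2y}|\tilde N|^2$. The terms
$|f\tilde N^2+k\chi\bar\phi|^2+|k\chi\phi|^2$, minimized over $\chi$, add
$f^2|\tilde N|^4e^{2y}/(2\cosh2y)$. For motion at fixed phase, with $N$
the signed amplitude, the Higgs fields contribute
$2v^2\dot y^2\cosh2y=\frac12\dot N^2\tanh2y$ to the kinetic term. The
Lagrangian is therefore
\begin{equation}
{\cal L}=\Big(1+\frac12\tanh2y\Big)\big(\dot N^2-M^2e^{2y}N^2\big).
\end{equation}
For $|N|\gg v$ it becomes $\frac32(\dot N^2-M^2N^4/2v^2)$. The quartic
coupling is of order $M^2/v^2$ rather than $g^2$, and the field stays
light during inflation as long as $MN_i/v\ll H_{\it inf}$.

After inflation the field starts to oscillate while still above $v$, and
its action is conserved from then on. Writing $N=N_i\Theta(\xi)$ with
$\xi=MN_it/v$, we find $\Theta''+2\Theta'/\xi+\Theta^3=0$. This is the
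Lane--Emden equation of index three, whose first zero is at
$\xi_1=6.897$ with $\xi_1^2|\Theta'(\xi_1)|=2.018$ \cite{Chandra}. In the
variables $u=\xi^{2/3}\Theta$ and $\tau=3\xi^{1/3}$ it reads
$u''+u^3=2u/\tau^2$, and
\begin{equation}
E=\frac12u'^2+\frac14u^4-\frac{u^2}{\tau^2}\qquad{\rm obeys}\qquad
E'=\frac{2u^2}{\tau^3}.
\end{equation}
At the first zero $\tau_1=5.71$ and $E=0.155$. As long as $u^2\le1$, $E$
can grow by at most $1/\tau_1^2$, and so stays below 0.186. To reach
$u^2=1$ it would have to exceed $\frac14-1/\tau_1^2=0.219$, which is
therefore impossible. Hence the limit of $E$ lies between 0.155 and 0.186,
and the action $J=\oint u'du/2\pi=1.113\,E^{3/4}$ lies between 0.275 and
0.315.

The comoving action of the field is
$(t^2/2\pi)\oint3\dot N\,dN=3JN_iv/M$. For $N_i\gg v$ the passage to the
quadratic regime is adiabatic, and there the same action equals $t^2$
times the number density, {\it i.e.}, $N_0^2/M$. Thus the earlier formulae
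hold with
\begin{equation}
N_0^2=\kappa\,N_i\,v,\qquad0.82<\kappa<0.95 ,
\label{Neff}
\end{equation}
up to corrections which vanish as $v/N_i\to0$. The abundance keeps growing
with $N_i$ instead of saturating at $N_0\sim v$. This gain applies equally
to the CP-violating decay.

Point III uses $v=2\times10^{16}$~GeV and $N_i=10^{18}$~GeV. Here the
field crosses the origin only a few times before its amplitude falls below
$v$, and we have treated it as homogeneous, so this point is an estimate.
Its reheating temperature is $1.5\times10^6$~GeV, whereas
Eq.~(\ref{DI}) with $N_0=v$ requires $3\times10^{10}$~GeV. A factor of
about 40 comes from Eq.~(\ref{Neff}), and about 500 from the $R$-charge.

To summarize, a right-handed sneutrino condensate generates the baryon
asymmetry even when the Yukawa couplings conserve CP and the washout is
strong. Its $B$-term creates an $R$-charge which the washout cannot erase,
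and a lighter right-handed neutrino converts a calculable fraction of it
into $B-L$, for any flavor composition. The reheating temperature can be
$5\times10^5$~GeV with a perturbative decay, and $4\times10^4$~GeV if the
resonance is inefficient, which is low enough for a gravitino of TeV mass.
In $SO(10)$, the amplitude of the condensate may exceed the breaking
scale, and the yield rises in proportion to it.

\end{document}
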